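# Sparsest Cut on Bounded Treewidth Without Linear Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Talwar and Witmer proved that Non-Uniform Sparsest Cut has a 2-approximation running in time $n^{O(k)}$ on graphs of treewidth $k$. We give a short proof from first principles. A dynamic program, run repeatedly against a table of counters, produces a list of cuts. Cyclically shifting blocks of this list then produces a cut within factor 2 of optimal. The proof uses no linear program, no Sherali–Adams hierarchy, no randomness and no derandomization.

## 1. Introduction

An instance consists of a graph $G=(V,E)$ on $n$ vertices with capacities $c_e\ge 0$, and an arbitrary nonempty set $D$ of vertex pairs with demands $d_e>0$. The weights are rational, and we scale them to integers.

A *cut* is a labelling $x\in\{-1,1\}^V$. It *separates* a pair $st$ if $x_s\ne x_t$. Let $c(x)$ and $d(x)$ be the total capacity and total demand that $x$ separates, and let
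$$\Phi=\min\{c(x)/d(x): d(x)>0\}.$$

**Theorem** (Gupta, Talwar and Witmer [5, Theorem 1.1]). *If $G$ has treewidth at most $k$, where $k\ge1$, then a cut $y$ with $c(y)/d(y)\le 2\Phi$ can be found deterministically in time $n^{O(k)}$.*

As in [5], time bounds suppress a factor polynomial in the bit length of the weights.

### Previous work

- Chlamtáč, Krauthgamer and Raghavendra [3] obtained factor $2^{2^k}$ in time $2^{O(k)}\mathrm{poly}(n)$ by rounding a Sherali–Adams relaxation.
- Gupta, Talwar and Witmer [5] proved the theorem above. They also showed that the factor 2 is optimal under the Unique Games Conjecture.
- Cohen-Addad, Mömke and Verdugo [4] obtained factor 2 in time $2^{2^{O(k)}}\mathrm{poly}(n)$. Their proof follows the scheme of [5], with an additional regrouping of the tree decomposition.
- Chalermsook et al. [2] obtained factor $O(k^2)$ in time $2^{O(k)}\mathrm{poly}(n)$, and factor $O(1/\varepsilon^2)$ in time $2^{O(k^{1+\varepsilon}/\varepsilon)}\mathrm{poly}(n)$. For factor 2, their framework appeals to the argument of [5].
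- A recent preprint [6] embeds bounded-treewidth metrics into $L_1$ with distortion depending on the treewidth. This does not give factor 2.

To our knowledge, the simplest existing proof is the one in [5], and every known proof solves a lifted linear program and rounds it by conditional sampling.

### What is new

The contribution is a new algorithm and proof for the full theorem: factor exactly 2, arbitrary weights and demands, and deterministic time $n^{O(k)}$. We do not reprove the hardness results of [5] or the fixed-parameter bound of [4].

| Task | In [4, 5] | Here |
|---|---|---|
| Compare with the optimum | Build and solve an LP of consistent local distributions on pairs of root paths | Minimize one explicit ratio repeatedly, by dynamic programming |
| Obtain the factor 2 | Compare the LP's conditional joint distribution with the sampler's | One telescoping sum, and $\left(\frac{a+b}{2}\right)^2\ge ab$ |
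| Produce a cut | Sample top-down, prove that marginals are preserved, then derandomize by conditional expectations | Take the best cyclic shift of each block of a $\pm1$ matrix |

An iterative method would normally give only $2+\varepsilon$. We avoid this loss by forcing the separation of the heaviest pair that an optimal cut separates. That pair does not lose a factor 2, and its surplus pays for all the error.

We keep two insights from [5]. After a decomposition of logarithmic depth, one can afford to enumerate the labels of all ancestors. Also, combining different branches independently costs only a factor 2. Our counter update and its telescoping analysis are an instance of Zinkevich's online gradient descent [9]. Replacing LP rounding by an iterative procedure is an established theme; see Young [8].

Section 2 recalls two standard tools, with proofs. Sections 3 and 4 contain the whole new argument. No outside theorem is used.

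## 2. Two standard tools

In a rooted tree on $V$, let $A_v$ be the set of ancestors of $v$ and $T_v$ the set of its descendants. Both sets include $v$. The first lemma is classical [1, 7].

**Lemma 1.** *In time $n^{O(k)}$ one can find a rooted tree on $V$ such that every edge of $G$ joins a vertex to one of its ancestors, and $h:=\max_v|A_v|\le (k+1)\log_2(2n)$.*

*Proof.* Every nonempty $W\subseteq V$ has a nonempty subset $S$, with $|S|\le k+1$, such that each component of $G[W]-S$ has at most $|W|/2$ vertices. To see this, take a tree decomposition of $G[W]$ with nonempty bags of size at most $k+1$. If no bag works, let each node point to the neighbour in whose direction its large component lies. Some two adjacent nodes point at each other. Their large components are disjoint, which is impossible.

Starting with $W=V$, find a smallest such $S$ by exhaustive search and arrange it as a path from the root. Recursively build a tree for each component of $G[W]-S$, and hang these trees from the last vertex of the path. Each edge of $G[W]$ either meets $S$ or lies within a component, so it joins a vertex to an ancestor. The recursion has at most $\log_2(2n)$ levels. ∎

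Fix this tree, and note that $2^h\le(2n)^{k+1}$. Call a function of cuts *local* if it is given as
$$F(x)=\sum_{v}F_v(x|_{A_v}),$$
where each $F_v$ is a table. By Lemma 1, $c$ is local.

**Lemma 2.** *Consider the cuts with prescribed labels at some vertices. Let $P,Q$ be local functions with integer tables, satisfying $0\le P\le B$ and $1\le Q\le B$ on these cuts. Then $P/Q$ can be minimized over these cuts with $O(n2^h\log(2B))$ arithmetic operations.*

*Proof.* Any local $F$ is minimized in $O(n2^h)$ operations by the recurrence
$$\mathrm{best}(v,\alpha)=\min_{b}\Big[F_v(\alpha,b)+\sum_{u\text{ child of }v}\mathrm{best}\big(u,(\alpha,b)\big)\Big].$$
Here $\alpha$ labels $A_v\setminus\{v\}$, and $b$ ranges over the labels allowed at $v$.

Taking $F=P-\lambda Q$, we either find a cut of ratio at most $\lambda$ or learn that none exists. Start with $\lambda=B$ and bisect $[0,B]$ until the interval is shorter than $1/B^2$. Distinct ratios differ by at least $1/B^2$, so the last cut found is optimal. ∎

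## 3. Shifting a list of cuts

Write a list of cuts $x^1,\dots,x^N$ as the rows of a matrix whose columns are indexed by $V$.

For a vertex $w$, group the row indices $i$ according to the restriction $x^i|_{A_w}$. Call the groups *$w$-classes*. There are at most $2^h$ of them. If $w'\in T_w$, then the $w'$-classes refine the $w$-classes.

Let $\bar x^I_v$ be the mean of column $v$ over the rows in $I$. For a demand pair $e=st$ with lowest common ancestor $w$, define
$$M_e=\sum_{w\text{-classes }I}|I|\cdot\frac{1-\bar x^I_s\,\bar x^I_t}{2}.\tag{1}$$
Classes and means always refer to the original matrix.

**Lemma 3.** *In time $N^2\,\mathrm{poly}(n)$ one can permute the entries within each column so that the new rows $y^1,\dots,y^N$ satisfy*
$$\sum_i c(y^i)=\sum_i c(x^i)\qquad\text{and}\qquad\sum_i d(y^i)\ge\sum_{e\in D}d_eM_e .$$

*Proof.* Order the non-root vertices from deepest to shallowest, breaking ties arbitrarily. If a demand pair has lowest common ancestor $w$, then one or two children $v$ of $w$ have an end of the pair in $T_v$. Assign the pair to the last such child in the order. Let $D_v$ be the set of pairs assigned to $v$. Each of them has exactly one end in $T_v$.

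Perform the following steps in this order.

> **Step $v$.** Let $w$ be the parent of $v$. For each $w$-class $I$, try all $|I|$ cyclic shifts of the rows of the block $I\times T_v$, leaving the rest of the matrix fixed. Keep a shift that maximizes the separated demand from $D_v$, summed over the rows in $I$.

*Capacity.* We check that Step $v$ preserves the number of rows separating each edge of $G$. This is clear if both ends or neither end lie in $T_v$. Otherwise, by Lemma 1, the end outside $T_v$ lies in $A_w$. Its column has not yet been moved, so it is constant on each $w$-class. Hence the number is again preserved.

*Demand.* Let $e=st\in D_v$, and let $w$ be the parent of $v$. Only steps at ancestors of $s$ or $t$ move these two columns. There are two kinds of such steps.

- Steps at vertices strictly below $w$ come first, and Step $v$ is the last of them. They permute entries within $w$-classes.
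- Steps at vertices of $A_w$ come afterwards. They move columns $s$ and $t$ together, so they preserve the number of rows separating $e$.

Thus, just before Step $v$, columns $s$ and $t$ still hold their original entries on each $w$-class $I$, in some order. Over the $|I|$ shifts, each of these entries of column $s$ meets each of these entries of column $t$ exactly once. Averaged over the shifts, the number of rows of $I$ separating $e$ is therefore
$$\frac1{|I|}\sum_{i,j\in I}\frac{1-x^i_sx^j_t}{2}=|I|\cdot\frac{1-\bar x^I_s\,\bar x^I_t}{2}.$$

The best shift is at least as good as the average. So after Step $v$, the rows separate a total of at least $\sum_{e\in D_v}d_eM_e$ demand from $D_v$. Later steps preserve this amount. Summing over $v$ proves the lemma. ∎

## 4. Building the list

**Pinning one pair.** Let $x^*$ be an optimal cut, and let $f=pq$ be a pair of largest demand among those that $x^*$ separates. The algorithm tries every $f\in D$, so we may assume that it knows this pair.

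Delete all pairs with demand greater than $d_f$. This preserves the ratio of $x^*$ and lowers no ratio, so it suffices to find a 2-approximation in the reduced instance. From now on, $D$ and $d$ refer to that instance, and $m=|D|$.

Call a cut *pinned* if $x_p=1$ and $x_q=-1$. Every pinned cut has $d(x)\ge d_f>0$. Negating $x^*$ if necessary, we may assume that it is pinned.

**A local overestimate of the demand.** For each $e=st\in D$, let $A_e=A_s\cap A_t$. For each labelling $\alpha$ of $A_e$, keep a *counter* $\theta(e,\alpha)\in[-1,1]$, initially $0$. Define
$$U(x)=\sum_{e=st\in D}d_e\Big(1-\theta(e,x|_{A_e})\,\frac{x_s+x_t}{2}\Big).\tag{2}$$
For any values of the counters, $U$ has two properties.

- **$U\ge d$.** Every term is nonnegative, and the term of a separated pair $e$ equals $d_e$.
- **$U$ is local.** The product $\theta(e,x|_{A_e})\,x_s$ depends only on $x|_{A_s}$, and likewise for $t$.

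Run the following for $i=1,\dots,N$, where $N=2^hm^2$.

> **Round $i$.** Use Lemma 2 to find a pinned cut $x^i$ minimizing $c/U$. Then, for each $e=st\in D$, add $(x^i_s+x^i_t)/(2m)$ to the counter $\theta(e,x^i|_{A_e})$ and clip the result to $[-1,1]$.

The update has a simple purpose. The function $U$ may give credit for a pair that is not separated, but repeating the labels $(+,+)$ drives this credit to zero, as does repeating $(-,-)$. To keep collecting it, the list must use both patterns within a class. Shifting then mixes these into separating rows.

**Lemma 4.** *The resulting list satisfies $\sum_i c(x^i)\le 2\Phi\sum_{e\in D}d_eM_e$.*

*Proof.* Let $U_i$ be the function (2) used in round $i$. Since $x^*$ is pinned and $U_i\ge d$,
$$\frac{c(x^i)}{U_i(x^i)}\le\frac{c(x^*)}{U_i(x^*)}\le\Phi .$$
Let $L_e$ be the sum over all rounds of the bracket multiplying $d_e$ in $U_i(x^i)$. Then
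$$\sum_i c(x^i)\le\Phi\sum_{e\in D}d_eL_e.\tag{3}$$

Fix a pair $e=st$ with lowest common ancestor $w$, and fix a $w$-class $I$. Since $A_e=A_w$, the rounds in $I$ are exactly those that update one particular counter of $e$. For $i\in I$, let $\theta_i$ and $\theta_i'$ be its values before and after round $i$. Put
$$z_i=\frac{x^i_s+x^i_t}{2},\qquad \sigma=\frac1{|I|}\sum_{i\in I}z_i=\frac{\bar x^I_s+\bar x^I_t}{2}.$$
Clipping does not increase the distance to $\sigma\in[-1,1]$, so
$$(\theta_i'-\sigma)^2\le\Big(\theta_i+\frac{z_i}m-\sigma\Big)^2\le(\theta_i-\sigma)^2+\frac2m\,z_i(\theta_i-\sigma)+\frac1{m^2}.$$
Sum over $i\in I$. The squares telescope, starting from $\sigma^2\le1$ and ending at a nonnegative value. Hence
$$\sum_{i\in I}\theta_iz_i\ \ge\ |I|\sigma^2-\frac m2-\frac{|I|}{2m}.$$
Since $\sigma^2\ge\bar x^I_s\bar x^I_t$, this gives
$$\sum_{i\in I}(1-\theta_iz_i)\ \le\ |I|\big(1-\bar x^I_s\bar x^I_t\big)+\frac m2+\frac{|I|}{2m}.$$
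Summing over the at most $2^h$ classes and using (1), we get
$$L_e\le 2M_e+\frac{2^hm}{2}+\frac N{2m}=2M_e+\frac Nm .$$

The pinned pair does better. Its two columns are constant and opposite, so $L_f=M_f=N$, and thus $L_f=2M_f-N$. Every demand is at most $d_f$, so
$$\sum_e d_eL_e\ \le\ 2\sum_e d_eM_e+\frac Nm\sum_{e\ne f}d_e-Nd_f\ \le\ 2\sum_e d_eM_e .$$
Together with (3), this proves the lemma. ∎

## 5. Proof of the theorem

Build the list of Section 4 and shift it as in Lemma 3. Columns $p$ and $q$ are constant, so every new row $y^i$ is pinned and has $d(y^i)>0$. By Lemmas 3 and 4,
$$\sum_i c(y^i)=\sum_i c(x^i)\le2\Phi\sum_e d_eM_e\le2\Phi\sum_i d(y^i).$$
Therefore some row satisfies $c(y^i)\le2\Phi\,d(y^i)$. The algorithm returns the sparsest row found over all choices of $f$, measured with the original demands.

It remains to bound the running time. The counters are always multiples of $1/m$. So Lemma 2 applies with
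$$P=c,\qquad Q=2mU,\qquad B=\sum_{e\in E}c_e+4m\sum_{e\in D}d_e,$$
and all numbers have polynomial bit length.

There are at most $n^2$ choices of $f$. For each choice, the $N\le 2^hn^4$ rounds take time $2^h\mathrm{poly}(n)$ apiece, and the shifts take time $N^2\mathrm{poly}(n)$. Once the tree is built, the total time is therefore $4^h\,\mathrm{poly}(n)$. By Lemma 1, the whole algorithm runs in time $n^{O(k)}$. ∎
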